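# A short proof of the large deviation upper bound for the matrix liberation process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda proved a large deviation upper bound at speed $N^2$ for the empirical distribution of the matrix liberation process. Its rate function is good and vanishes only at the free liberation process. We give a short proof of this theorem, with the same hypotheses, topology and rate function. The squared norm of a conditional expectation is an ordinary mixed moment in two independent, or two free, copies of the future. This reduces the hardest part of the known proof to classical asymptotic freeness at fixed times.

## 1. Previous work and what is new

The theorem below is due to Ueda [U1, Theorem 5.8, Propositions 5.6 and 5.7, Corollary 5.9]. His proof follows the exponential martingale method of Biane, Capitaine and Guionnet [BCG]; see also [CG]. To my knowledge it is the only proof in the literature. The sequel [U2, §7] adapts it to unitary Brownian motion, and [U3] builds on that bound to study the rate function and lower bounds. Jekel and Pi [JP] gave an elementary proof of the inequality $\chi\le\chi^*$ of [BCG], but their argument bypasses large deviations for processes.

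What is new here is the proof. We keep Ueda's exponential martingale and the usual covering argument, and replace the technical steps as follows.

| Step | In [U1] | Here |
|---|---|---|
| Quadratic variation | §3: Malliavin derivatives of solutions of SDEs and the Clark–Ocone formula | Lemma 1: Itô's formula |
| Limit of conditional expectations | §4: an operator-norm coupling with functions of Gaussian matrices from [CDK], polynomial approximation, the genus expansion, and an extension of an estimate of Lévy [L] for uniformity in time | Lemma 2: two copies of the future and dominated convergence |
| Exponential tightness and compact level sets | §5.1: a separate exponential maximal inequality; §5.2: an exact computation of free conditional expectations | Lemma 3: one norm bound, which gives both |

In particular, the main technical result of [U1], its Theorem 4.1, is not needed. No result of [U1, U2, U3, BCG] is used. The only random matrix input is asymptotic freeness, stated in Section 3, which [U1] also needs.

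The individual devices are classical. Writing the square of an expectation with two independent copies is the replica trick. Its free version is a standard property of free products, which we reprove. The dyadic chaining is Kolmogorov's. Testing the rate function on squared increments, and finding its zero by scaling the test polynomial, are ideas from [U1].

## 2. The theorem

Fix $R>0$ and positive integers $n$ and $r(1),\dots,r(n+1)$, and put $r=\sum_i r(i)$. Indices range over $1\le i\le n+1$, $1\le j\le r(i)$ and $1\le k\le n$. We write $\operatorname{tr}=\frac1N\operatorname{Tr}$ on $M_N(\mathbb C)$, and $\|a\|_2=\varphi(a^*a)^{1/2}$ for a tracial state $\varphi$.

**Paths and laws.** Let $\mathcal P$ be the $*$-algebra of noncommutative polynomials in self-adjoint letters $x_{ij}(t)$, $t\ge0$. A *path* is a family $y=(y_{ij}(t))$ of self-adjoint elements of norm at most $R$ in a tracial von Neumann algebra $(\mathcal B,\varphi)$, which is $\|\cdot\|_2$-continuous in $t$. Its *law* is the functional $\tau_y(P)=\varphi(P(y))$ on $\mathcal P$.

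Let $\mathcal S$ be the set of laws of paths. By the GNS construction, this is the space $TS^c(C_R^*\langle x_{\bullet\diamond}(\cdot)\rangle)$ of [U1], consisting of the continuous tracial states on the universal $C^*$-algebra of the relations $\|x_{ij}(t)\|\le R$. Its metric is
$$
d(\tau,\tau')=\sum_{m,\ell\ge1}2^{-m}(2R)^{-\ell}\sup_w|\tau(w)-\tau'(w)|,
$$
where $w$ ranges over the words of length $\ell$ with times in $[0,m]$. Thus convergence in $\mathcal S$ means that each moment converges locally uniformly in its time variables.

**The matrix liberation process.** Let $\xi_{ij}=\xi_{ij}(N)$ be deterministic self-adjoint $N\times N$ matrices of norm at most $R$, whose joint moments converge to those of a law $\sigma_0$. Let
$$
H_k=N^{-1/2}\sum_\alpha\beta_{k\alpha}e_\alpha,
$$
where the $\beta_{k\alpha}$ are independent standard real Brownian motions with filtration $(\mathcal F_s)$, and $(e_\alpha)$ is a basis of the self-adjoint matrices, orthonormal for $\operatorname{Tr}$. The equations
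$$
dU_k=\mathrm i\,dH_k\,U_k-\tfrac12U_k\,dt,\qquad U_k(0)=1,
$$
define independent *unitary Brownian motions*. The process $(U_k(s+\cdot)U_k(s)^*)_k$ is independent of $\mathcal F_s$ and distributed as $U=(U_k)_k$. Put
$$
X_{kj}(t)=U_k(t)\xi_{kj}U_k(t)^*,\qquad X_{n+1,j}(t)=\xi_{n+1,j}.
$$
The *empirical distribution* $\tau_N=\tau_X$ is a random element of $\mathcal S$.

Biane [B] showed that the spectral distribution of $U_k(t)$ converges almost surely to a deterministic measure $\nu_t$ on the circle. A *free unitary Brownian motion* is a unitary process $v$ with $v(0)=1$ whose increments $v(t)v(u)^*$ have law $\nu_{t-u}$ and are $*$-free over non-overlapping intervals $[u,t]$.

**The rate function.** Let $\tau=\tau_y\in\mathcal S$. By taking a free product, adjoin free unitary Brownian motions $v=(v_1,\dots,v_n)$, free from each other and from $y$. Define the *continuation of $y$ from time $s$* by
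$$
y^s_{ij}(t)=
\begin{cases}
v_i(t-s)\,y_{ij}(s)\,v_i(t-s)^*&\text{if } i\le n\text{ and }t\ge s,\\
y_{ij}(t)&\text{otherwise.}
\end{cases}
$$
Let $\sigma_0^{\rm lib}$ be the law of $z^0$, where $z$ is a constant path whose value has law $\sigma_0$. This is the law of the free liberation process.

For a word $P$, put
$$
D_s^kP(y,v)=\mathrm i\sum_{\substack{P=A\,x_{kj}(t)\,B\\ t\ge s}}
v_k(t-s)^*\,\big[y^s_{kj}(t),(BA)(y^s)\big]\,v_k(t-s),
\tag{1}
$$
and extend linearly in $P$. The sum runs over all occurrences in $P$ of letters with first index $k$ and time at least $s$. In the notation of [U1], (1) is $-\mathrm i\,(\mathfrak D_s^{(k)}P)(y^s,v)$. It is self-adjoint when $P=P^*$.

Let $\mathcal B_s$ be the von Neumann algebra generated by the $y_{ij}(t)$ with $t\le s$ or $i=n+1$. Let $E_s$ be the trace-preserving conditional expectation onto it. For $P=P^*\in\mathcal P$ and $T\ge0$, set
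$$
\Phi_{P,T}(\tau)=\varphi(P(y^T))-\sigma_0^{\rm lib}(P)-\frac12\sum_k\int_0^T\big\|E_sD_s^kP(y,v)\big\|_2^2\,ds .
\tag{2}
$$
Lemma 2 shows that this is well defined. Ueda's rate function is
$$
I(\tau)=\sup_{P=P^*,\ T\ge0}\Phi_{P,T}(\tau).
$$

**Theorem.**

**(a)** $I:\mathcal S\to[0,\infty]$ is a good rate function: the sets $\{I\le\lambda\}$, $\lambda<\infty$, are compact.

**(b)** For every closed $\Lambda\subset\mathcal S$,
$$
\limsup_{N\to\infty}\frac1{N^2}\log\mathbb P(\tau_N\in\Lambda)\le-\inf_\Lambda I .
$$

**(c)** $I(\tau)=0$ if and only if $\tau=\sigma_0^{\rm lib}$.

**(d)** $d(\tau_N,\sigma_0^{\rm lib})\to0$ almost surely.

## 3. The random matrix input

**Asymptotic freeness** (Voiculescu [V1, V2], Biane [B]). *Let $N\to\infty$, possibly along a subsequence. Let $A(N)$ be a finite tuple of deterministic self-adjoint $N\times N$ matrices, uniformly bounded in norm, whose joint moments converge to those of a tuple $a$. Let $V=(V_1,\dots,V_q)$ be independent $N\times N$ unitary Brownian motions. Then, for every fixed $*$-polynomial $G$ involving finitely many fixed times,*
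$$
\mathbb E\operatorname{tr}G(A(N),V)\longrightarrow\varphi(G(a,v)),
$$
*where $v_1,\dots,v_q$ are free unitary Brownian motions, free from each other and from $a$.*

This is the usual asymptotic freeness theorem applied to increments. The $V_l(t)$ occurring in $G$ are products of finitely many independent increments. These have conjugation-invariant distributions, so we may conjugate them by independent Haar unitaries. Their spectral distributions converge almost surely by [B]. Conditionally on the increments, Voiculescu's theorem (see also [NS, Lecture 23]) makes the conjugates asymptotically free from each other and from $A(N)$. Bounded convergence removes the conditioning.

## 4. Three lemmas

Formula (2) has a matrix version. Let $V=(V_1,\dots,V_n)$ be an independent copy of $U$, and let $\mathbb E_V$ denote expectation over $V$ alone. For a path $Y$ in $(M_N(\mathbb C),\operatorname{tr})$, form $Y^s$ and $D_s^kP(Y,V)$ with $V$ in place of $v$, and put
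$$
\Phi^N_{P,T}(Y)=\mathbb E_V\operatorname{tr}P(Y^T)-\mathbb E\,\tau_N(P)-\frac12\sum_k\int_0^T\big\|\mathbb E_VD_s^kP(Y,V)\big\|_2^2\,ds .
\tag{3}
$$
Note that $\mathbb E\,\tau_N(P)=\mathbb E_V\operatorname{tr}P(\xi^0)$, where $\xi$ is regarded as a constant path. So (3) is (2) with $\varphi,E_s,v,z$ replaced by $\mathbb E_V\operatorname{tr},\mathbb E_V,V,\xi$.

### The martingale

**Lemma 1.** *For all $P=P^*$, $T$, $N$ and $\lambda$,*
$$
\mathbb P\big(\Phi^N_{P,T}(X)>\lambda\big)\le e^{-N^2\lambda}.
$$

*Proof.* By the increment property of $U$,
$$
M_s:=\mathbb E_V\operatorname{tr}P(X^s)=\mathbb E[\tau_N(P)\mid\mathcal F_s].
$$
Thus $M$ is a continuous real martingale with $M_0=\mathbb E\,\tau_N(P)$.

Cut $[0,T]$ at the times occurring in $P$, and let $[t_0,t_1]$ be one of the pieces. On it $M_s=f(s,U(s))$, where $f(s,g)$, for $g\in\mathrm U(N)^n$, is the value of $\mathbb E_V\operatorname{tr}P$ under the substitution
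$$
x_{kj}(t)\mapsto V_k(t-s)\,g_k\xi_{kj}g_k^*\,V_k(t-s)^*\qquad(t\ge t_1).
$$
All other letters take their values $X_{ij}(t)$, which are $\mathcal F_{t_0}$-measurable.

The function $f$ is a polynomial in the entries of $g$ and $\bar g$. Its coefficients are $C^1$ in $s$. Indeed, $f(s,g)=\mathbb E_Vf(t_1,V(t_1-s)g)$, and the moments of the entries of $V(t)$ are $C^1$ in $t$ by Itô's formula.

Fix $t_0<s<t_1$ and $g=U(s)$. Replace $g_k$ by $e^{\mathrm i\varepsilon\eta}g_k$, with $\eta=\eta^*$, and differentiate at $\varepsilon=0$. A letter $x=X^s_{kj}(t)$ with $t\ge s$ has derivative $\mathrm i[W\eta W^*,x]$, where $W=V_k(t-s)$. Also
$$
\operatorname{tr}\big(A\,\mathrm i[W\eta W^*,x]\,B\big)=\operatorname{tr}\big(\eta\;\mathrm i\,W^*[x,BA]W\big).
$$
By (1), the derivative of $f$ is therefore $\operatorname{tr}(\eta Z_s^k)$, where $Z^k_s=\mathbb E_VD_s^kP(X,V)$ is self-adjoint.

Apply Itô's formula to $f(s,U(s))$. The $ds$ terms cancel because $M$ is a martingale. Hence $dM_s=\sum_k\operatorname{tr}(Z^k_s\,dH_k(s))$, and
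$$
d\langle M\rangle_s=N^{-3}\sum_{k,\alpha}\big(\operatorname{Tr}Z_s^ke_\alpha\big)^2\,ds=N^{-2}\sum_k\|Z^k_s\|_2^2\,ds .
$$
It follows that
$$
\exp\big(N^2\Phi^N_{P,T}(X)\big)=\exp\Big(N^2(M_T-M_0)-\tfrac12\langle N^2M\rangle_T\Big).
$$
The right side is the value at time $T$ of a positive local martingale starting at $1$, so its expectation is at most $1$. Apply Markov's inequality. ∎

### Two copies of the future

**Lemma 2.** *$\Phi_{P,T}$ is well defined and continuous on $\mathcal S$. If $Y_N$ are deterministic paths in $M_N(\mathbb C)$ with $\tau_{Y_N}\to\tau$ along a sequence $N\to\infty$, then $\Phi^N_{P,T}(Y_N)\to\Phi_{P,T}(\tau)$ along that sequence.*

*Proof.* Fix $s$ and $k$, and write $D=D^k_sP$. Let $V'$ be an independent copy of $V$, and let $v'$ be a copy of $v$ free from $(y,v)$. We claim that
$$
\|\mathbb E_VD(Y,V)\|_2^2=\mathbb E\operatorname{tr}\big(D(Y,V)\,D(Y,V')\big),
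\tag{4}
$$
$$
\|E_sD(y,v)\|_2^2=\varphi\big(D(y,v)\,D(y,v')\big).
\tag{5}
$$
Identity (4) follows from independence and self-adjointness.

For (5), put $a=D(y,v)$ and $a'=D(y,v')$. Let $\mathcal V$ be the $*$-algebra generated by $v$, and $\mathcal C$ the one generated by $\mathcal B_s$ and $v'$. These two algebras are free. The element $a$ is a polynomial in elements of $\mathcal B_s$ and $\mathcal V$. By repeatedly splitting factors into scalar and centred (trace zero) parts, we can write $a$ as an element $b\in\mathcal B_s$ plus a finite sum of words
$$
b_0w_1b_1\cdots w_pb_p\qquad(p\ge1,\ b_l\in\mathcal B_s,\ w_l\in\mathcal V),
$$
in which $w_1,\dots,w_p$ and $b_1,\dots,b_{p-1}$ are centred. For $c\in\mathcal C$,
$$
\varphi(b_0w_1b_1\cdots w_pb_p\,c)=\varphi\big(w_1b_1\cdots w_p\,(b_pcb_0)\big)=0,
$$
because splitting $b_pcb_0\in\mathcal C$ in the same way leaves two alternating centred words. Hence $\varphi(ac)=\varphi(bc)$ for all $c\in\mathcal C$.

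Taking $c\in\mathcal B_s$ shows that $b=E_sa$, which is self-adjoint. Taking $c=a'$, and using that $(\mathcal B_s,v')$ and $(\mathcal B_s,v)$ have the same joint law, gives
$$
\varphi(aa')=\varphi(ba')=\varphi(ba)=\varphi(b^2).
$$
This proves (5).

For fixed $s$, the right sides of (4) and (5) evaluate the same $*$-polynomial at $(Y,V,V')$ and at $(y,v,v')$. By asymptotic freeness with $q=2n$, (4) at $Y=Y_N$ converges to (5). Moreover, mixed moments of free families are polynomials in the moments of each family. So (5) is a polynomial in finitely many moments of $\tau$. In particular it depends only on $\tau$, and does so continuously. The same two arguments apply to the first two terms of (2) and (3).

Finally, (1) shows that the right sides of (4) and (5) are bounded by a constant depending only on $P$ and $R$. It also shows that they are continuous in $s$, except possibly at the times occurring in $P$. So the integrals exist, and dominated convergence gives both assertions. ∎

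### Compactness

For $m\ge1$, let $\mathcal J_m$ be the set of the $m2^m$ dyadic intervals of length $2^{-m}$ in $[0,m]$. For $J=[u,t]\in\mathcal J_m$, put
$$
P_J=2^{m/2}\sum_{i,j}\big(x_{ij}(t)-x_{ij}(u)\big)^2 .
$$
For $L>0$, put
$$
K_L=\{\tau\in\mathcal S:\ \tau(P_J)\le Lm\ \text{ for all }m\ge1,\ J\in\mathcal J_m\}.
$$

**Lemma 3.** *Each $K_L$ is compact. There is a constant $C=C(R,r)>0$ such that, for all $J=[u,t]\in\mathcal J_m$, all $\tau\in\mathcal S$ and all paths $Y$ in $M_N(\mathbb C)$,*
$$
\Phi_{P_J,t}(\tau)\ge\tau(P_J)-Cm,\qquad \Phi^N_{P_J,t}(Y)\ge\tau_Y(P_J)-Cm .
\tag{6}
$$

*Proof.* Let $\tau_y\in K_L$. The increment of each $y_{ij}$ over an interval of $\mathcal J_l$ has $2$-norm at most $\varepsilon_l=\sqrt{Ll}\,2^{-l/4}$. Approximate a time $t\le m$ by the points $2^{-l}\lfloor2^lt\rfloor$, $l\ge m$, and do the same for a time $u\le m$. Continuity of $y$ and the triangle inequality give
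$$
\|y_{ij}(t)-y_{ij}(u)\|_2\le2\sum_{l\ge m}\varepsilon_l\qquad\text{if }|t-u|\le2^{-m}.
$$
The right side tends to $0$ as $m\to\infty$.

Replacing one letter $x_{ij}(u)$ by $x_{ij}(t)$ in a word of length $\ell$ changes its trace by at most $R^{\ell-1}\|y_{ij}(t)-y_{ij}(u)\|_2$. So for each word, the moment functions of the laws in $K_L$ are uniformly bounded and locally equicontinuous. By Arzelà–Ascoli and a diagonal argument, every sequence in $K_L$ has a subsequence along which all moments converge locally uniformly. The limit extends to a tracial state on the universal $C^*$-algebra. Its second moments are continuous, so it lies in $\mathcal S$, and it inherits the inequalities defining $K_L$. Thus $K_L$ is compact.

We prove the two inequalities in (6) together, in the notation of (2). For the matrix case, make the replacements listed after (3). In both cases the conditional expectation contracts $\|\cdot\|_2$. In both cases $\varphi(v_k(t))=e^{-t/2}$, since the SDE gives $\mathbb E\,U_k(t)=e^{-t/2}1$.

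Put $h=t-u=2^{-m}$. For $s\le u$,
$$
\|v_k(t-s)-v_k(u-s)\|_2^2=2-2e^{-h/2}\le h.
$$
Therefore $\Delta^s_{kj}=y^s_{kj}(t)-y^s_{kj}(u)$ satisfies
$$
\|\Delta^s_{kj}\|_2\le
\begin{cases}
2R\sqrt h&\text{if }s\le u,\\
2R&\text{if }u<s\le t.
\end{cases}
\tag{7}
$$

The first term of (2) is $\varphi(P_J(y^t))=\tau(P_J)$. For the second, apply (7) to the constant path $z$ at $s=0$. The components with $i=n+1$ do not move, so $\sigma_0^{\rm lib}(P_J)\le4R^2r\sqrt h\le4R^2r$.

For the third term, (1) gives, for $s\le t$,
$$
\begin{aligned}
D_s^kP_J(y,v)=\frac{2\mathrm i}{\sqrt h}\sum_j\Big(&v_k(t-s)^*\,[y^s_{kj}(t),\Delta^s_{kj}]\,v_k(t-s)\\
&-\mathbf 1_{s\le u}\,v_k(u-s)^*\,[y^s_{kj}(u),\Delta^s_{kj}]\,v_k(u-s)\Big).
\end{aligned}
$$
Its $2$-norm is at most $8Rh^{-1/2}\sum_j\|\Delta_{kj}^s\|_2$. By (7),
$$
\frac12\sum_k\int_0^t\|E_sD^k_sP_J(y,v)\|_2^2\,ds\le\frac12(16R^2r)^2\Big(u+\frac{t-u}h\Big)\le(16R^2r)^2m .
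$$
So (6) holds with $C=4R^2r+(16R^2r)^2$. ∎

## 5. Proof of the theorem

**(a)** Taking $P=0$ shows that $I\ge0$. By Lemma 2, $I$ is a supremum of continuous functions, so $\{I\le\lambda\}$ is closed. For $\lambda\ge0$, the first inequality in (6) puts this set inside the compact set $K_{C+\lambda}$.

**(b)** We may assume $\inf_\Lambda I>0$. Fix $0<\lambda<\inf_\Lambda I$ and put $K=K_{C+\lambda}$.

If $\tau_N\notin K$, the second inequality in (6) gives $\Phi^N_{P_J,t}(X)>\lambda m$ for some $m$ and some $J=[u,t]\in\mathcal J_m$. By Lemma 1, for large $N$,
$$
\mathbb P(\tau_N\notin K)\le\sum_{m\ge1}m2^me^{-N^2\lambda m}\le\sum_{m\ge1}\big(4e^{-N^2\lambda}\big)^m\le8e^{-N^2\lambda}.
$$

For $\tau\in\Lambda$, choose $P$ and $T$ with $\Phi_{P,T}(\tau)>\lambda$. There is an open ball $O$ about $\tau$ such that, for all large $N$, every path $Y$ in $M_N(\mathbb C)$ with $\tau_Y\in O$ satisfies $\Phi^N_{P,T}(Y)>\lambda$. Otherwise there would be paths $Y_N$, along a sequence $N\to\infty$, with $\tau_{Y_N}\to\tau$ and $\Phi^N_{P,T}(Y_N)\le\lambda$, contradicting Lemma 2. By Lemma 1, $\mathbb P(\tau_N\in O)\le e^{-N^2\lambda}$ for large $N$.

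Finitely many such balls, say $p$, cover the compact set $\Lambda\cap K$. Hence
$$
\mathbb P(\tau_N\in\Lambda)\le(p+8)\,e^{-N^2\lambda}
$$
for large $N$. So the upper limit in (b) is at most $-\lambda$. Let $\lambda$ increase to $\inf_\Lambda I$.

**(c)** Let $\gamma\in[0,\infty)$ denote the integral term subtracted in (2). For real $c$,
$$
\Phi_{cP,T}(\tau)=c\,\big(\varphi(P(y^T))-\sigma_0^{\rm lib}(P)\big)-c^2\gamma .
\tag{8}
$$
If $I(\tau)=0$, this is nonpositive for all $c$, so the coefficient of $c$ vanishes. Taking $T$ larger than all times in $P$ gives $\tau(P)=\sigma_0^{\rm lib}(P)$ for every self-adjoint $P$. Thus $\tau=\sigma_0^{\rm lib}$.

Conversely, (b) with $\Lambda=\mathcal S$ gives $\inf I=0$, and the infimum is attained by (a). So $I$ has a zero, which must be $\sigma_0^{\rm lib}$.

**(d)** Let $\varepsilon>0$. By (a) and (c), $I$ has positive infimum on the closed set $\{\tau:d(\tau,\sigma_0^{\rm lib})\ge\varepsilon\}$. By (b), the probabilities $\mathbb P(d(\tau_N,\sigma_0^{\rm lib})\ge\varepsilon)$ are summable in $N$. The Borel–Cantelli lemma finishes the proof. ∎

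**Remark.** The other properties of $I$ in [U1, Lemma 5.3 and Proposition 5.7] also follow from (8). Maximizing over $c$ gives Ueda's quotient formula for $I$. If $I(\tau)<\infty$, the coefficient of $c$ must vanish whenever $\gamma=0$. This has three consequences.

- Taking $T=0$ shows that $y(0)$ has law $\sigma_0$.
- Taking $P=(x_{n+1,j}(t)-x_{n+1,j}(0))^2$, for which the sum (1) is empty, shows that $y_{n+1,j}$ is constant.
- Taking $T=t$ and $P$ a polynomial in $(x_{kj}(t))_j$ with $k$ and $t$ fixed, for which (1) telescopes to zero, shows that this tuple keeps its initial law.
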